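\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OMN}{\textup{OMN}}
\newcommand{\LP}{\textup{LP}^{\textup{OMN}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Matching with Abandonment:\\ A Short Proof of the Optimal Guarantee}
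\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic dynamic matching with abandonment, agents arrive at random, wait for a limited time, and can be paired for type-dependent rewards. \citet{ANNS} recently proved that a static priority policy, computable in polynomial time, earns half of the omniscient benchmark on every instance. This ratio is optimal. We give a short, self-contained proof of their theorem.

Our algorithm solves the linear program that bounds the benchmark, and then one system of linear equations. The solution gives each type a value, and each arriving agent takes the partner that maximizes the reward minus the two values. The analysis uses a weighted bound on agent availability that holds at every finite time. It needs no auxiliary linear programs, duality, pruning, nonlinear fixed point, or stationary distribution.
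\end{abstract}

\section{Introduction}

Kidney exchanges, ride-sharing services and game lobbies all pair participants who will not wait forever. A platform that accepts a mediocre match gives up the chance of a better one. A platform that declines it may lose both participants. The model of \citet{Collina} and \citet{Aouad} isolates this choice. Agents of type $i$ arrive at Poisson rate $\lambda_i$ and abandon, without warning, at rate $\mu_i$. Pairing an agent of type $i$ with a later arrival of type $j$ earns $r_{ij}$, and the planner maximizes reward per unit time.

\subsection{Competitive Analysis and State of the Art}

Policies are compared with the \emph{omniscient} benchmark, which matches optimally in hindsight. \citet{Kessel} showed that no online policy can secure more than $\half$ of it, and attained $\half$ for a single waiting type that serves impatient buyers. For the general model, \citet{Collina} gave a ratio of $\frac18$ and \citet{Li} gave $0.192$. \citet{AS} reached $\half$ when departure rates are homogeneous.

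\citet{ANNS} settled the general case, and their two proofs are the only ones we know. Both start from a lower bound on agent availability in steady state. The primal proof introduces a family of linear programs, shows by submodularity that their tight sets are nested, prunes matches until these sets define a policy, and bounds the policy's reward by a convexity argument. The dual proof derives a piecewise affine fixed-point equation, shows that a damped form of it contracts in a weighted norm, and solves it by an ellipsoid method for contractions followed by rounding.

\subsection{Main Result: One Linear Program and One Linear System Suffice}

A \emph{static priority policy} gives each type a fixed ranked list of partner types. An arriving agent takes the best listed partner that is waiting, and otherwise waits itself. We prove the main result of \citet{ANNS} in full.

\begin{quote}
\textbf{Main Result.} \emph{For every instance, one can compute in polynomial time a static priority policy that earns at least $\half$ of the omniscient benchmark in the long run. The constant $\half$ cannot be improved by any online policy.}
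\end{quote}

Our algorithm has three steps.
\begin{enumerate}
\item Compute optimal match rates $\bx$ for the linear programming relaxation of the benchmark.
\item Compute one value $v_i$ per type from the linear equations
\begin{equation}\label{eq:system}
 2\lambda_i v_i=\sum_j x_{ij}(r_{ij}-v_j)+\sum_j x_{ji}\,v_i\qquad\text{for all types } i.
\end{equation}
\item Let type $j$ list the types $i$ with $r_{ij}-v_i-v_j>0$, in decreasing order of this quantity.
\end{enumerate}

\subsection{Summary of the Techniques}

\noindent\textbf{A weighted bound on agent availability.}
Let $N_i$ be the number of waiting type-$i$ agents. \citet{ANNS} bound the probability that some type in a set $S$ is waiting from below by $\gamma_S\sum_{i\in S}\E[N_i]$, for an explicit constant $\gamma_S$. They apply this to the initial segments of the priority lists. The coefficients therefore depend on the policy, and the policy must be chosen in light of the coefficients. Pruning and the fixed point are their two ways of resolving this circularity.

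We avoid it by proving a stronger bound (Lemma~\ref{lem:avail}), whose coefficients can be \emph{any} feasible match rates $\bx$. We may then fix $\bx$ before choosing the policy. The proof starts from the observation of \citet{ANNS} that erasing a waiting agent affects nobody else, which we reprove. The new step is a coupling of Poisson random variables.

\medskip
\noindent\textbf{Values from a linear system.}
Once $\bx$ is fixed, the values are easy to choose. Split the reward of each match in $\bx$ by paying the later agent its value and the earlier agent the remainder. Equation~\eqref{eq:system} sets the value of a type to half of its average payment. The two facts we need about the values follow by summing the equations and by rearranging them. The availability bound then shows that the surplus collected by arriving agents covers the value lost to abandonment. This accounting follows the pricing proofs of prophet inequalities, especially \citet{FGL} and \citet{GW}.

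\subsection{Organization}

Section~\ref{sec:prelim} sets up the model and the relaxation. Section~\ref{sec:priority} proves the availability bound, and Section~\ref{sec:linear} completes the proof of the guarantee. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:related} traces the ideas we borrow. Appendix~\ref{app:proofs} proves the known upper bound of $\half$ and shows that the values can be made nonnegative; the guarantee uses neither.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

An instance consists of a finite set of types $\T$, rates $\lambda_i,\mu_i>0$, and rewards $r_{ij}\ge0$, which need not be symmetric. The market starts empty. Type-$i$ agents arrive by a Poisson process of rate $\lambda_i$ and have exponential sojourn times of rate $\mu_i$, all independently. An agent is \emph{present} from its arrival to the end of its sojourn time, and \emph{available} while it is present and unmatched. It \emph{abandons} if it is still unmatched when its sojourn time ends.

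An \emph{online policy} irrevocably matches pairs of available agents, knowing the instance and the arrivals and departures so far. An $(i,j)$ match, in which the earlier arrival has type $i$ and the later one has type $j$, earns $r_{ij}$. For a policy $\pi$, let $R(t)$ be the reward collected by time $t$, and let $V(\pi)=\liminf_{t\to\infty}\E[R(t)]/t$. The \emph{state} $\bN(t)=(N_i(t))_{i\in\T}$ counts the available agents of each type at time $t$.

We write $\rho_i=\lambda_i/\mu_i$, $\rho(S)=\sum_{i\in S}\rho_i$, $z^+=\max\{z,0\}$, and $\be_i$ for the $i$-th unit vector. A maximum over the empty set is zero.

For running times we adopt the convention of \citet[Section~4.3]{ANNS}: the input is rational, and the constants $e^{-\rho(S)}$ are treated as exactly computable rationals of polynomial length. It is needed only in Proposition~\ref{prop:solve}.

\subsection{Background on Poisson Processes}

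We use two textbook facts. The first follows from the marking and restriction theorems \citep[Chapters~3 and~5]{LastPenrose}. The second is the compensation formula \citep[Chapter~II]{Bremaud}.

\begin{fact}\label{fact:present}
Fix $t>0$. The numbers of agents of each type present at time $t$ are independent Poisson variables with means $\rho_i(1-e^{-\mu_it})\le\rho_i$. Given that $k$ type-$i$ agents are present, their pairs of arrival and sojourn times, listed in random order, are i.i.d.\ with a law that does not depend on $k$. This collection of agents is independent of all the others.
\end{fact}

\begin{fact}\label{fact:rates}
Fix an online policy, and let $h(s)$ be a bounded function of the numbers of present and available agents of each type just before time $s$. The sum of $h$ over the type-$j$ arrival times in $[0,t]$ has expectation $\lambda_j\int_0^t\E[h(s)]\,ds$. The number of type-$i$ abandonments in $[0,t]$ has expectation $\mu_i\int_0^t\E[N_i(s)]\,ds$.
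\end{fact}

\subsection{Benchmark and Guarantee}

Among the agents that arrive by time $t$, call two compatible if they are ever present together. Let $\OMN(t)$ be $1/t$ times the expected reward of the best matching of compatible agents. The \emph{omniscient benchmark} is $\OMN=\limsup_{t\to\infty}\OMN(t)$. We use the same relaxation of it as \citet{ANNS}:
\begin{align}
 \LP=\max_{\bx\ge0}\quad&\sum_{i,j}r_{ij}x_{ij}\notag\\
 \text{s.t.}\quad&\sum_{j}(x_{ij}+x_{ji})\le\lambda_i&&\forall i\in\T,\tag{\textsc{Supply}}\label{eq:supply}\\
 &\sum_{i\in S}x_{ij}\le\lambda_j\big(1-e^{-\rho(S)}\big)&&\forall j\in\T,\ S\subseteq\T.\tag{\textsc{Presence}}\label{eq:presence}
\end{align}
We call $\bx\ge0$ \emph{feasible} if it satisfies both families of constraints. The next two propositions are known; we include their short proofs.

\begin{proposition}\label{prop:relax}
$\OMN\le\LP$.
\end{proposition}

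\begin{proof}
Fix $t$, and let $tx_{ij}$ be the expected number of $(i,j)$ matches in the best matching. No agent is used twice, which gives \eqref{eq:supply}. Each $(i,j)$ match with $i\in S$ uses a distinct type-$j$ agent that finds some type in $S$ present on arrival. By Facts~\ref{fact:present} and~\ref{fact:rates}, there are at most $t\lambda_j(1-e^{-\rho(S)})$ such agents in expectation, which gives \eqref{eq:presence}. Hence $\OMN(t)\le\LP$.
\end{proof}

\begin{proposition}\label{prop:solve}
An optimal solution of $\LP$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
A bounded linear program whose constraints each have polynomial encoding length can be solved exactly in polynomial time, given a polynomial-time separation oracle \citep[Theorem~6.4.9]{GLS}. Only \eqref{eq:presence} needs an oracle. Suppose $\bx$ violates it for $(j,S)$. Put $\theta=e^{-\rho(S)}$ and $S'=\{i:x_{ij}>\lambda_j\theta\rho_i\}$. By the choice of $S'$ and the convexity of $e^{-z}$,
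\[
 \sum_{i\in S'}x_{ij}-\sum_{i\in S}x_{ij}\ \ge\ \lambda_j\theta\big(\rho(S')-\rho(S)\big)\ \ge\ \lambda_j\big(e^{-\rho(S)}-e^{-\rho(S')}\big).
\]
So $(j,S')$ is violated too. It therefore suffices, for each $j$, to sort the types by decreasing $x_{ij}/\rho_i$ and test the $|\T|$ initial segments.
\end{proof}

\section{Static Priority Policies}\label{sec:priority}

A static priority policy gives each type $j$ an ordered list of some of the types. An arriving type-$j$ agent is matched to the oldest available agent of the first listed type that has one. If there is none, it waits. (Since sojourn times are memoryless, the choice among agents of one type does not affect the law of the states and rewards.)

Throughout this section, fix such a policy and a time $t>0$, and write $\bN=\bN(t)$. We compare $\bN$ with a vector $\bL$ of independent Poisson variables with means $\rho_i$. The first lemma is a form of Lemma~C.1 of \citet{ANNS}.

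\begin{lemma}\label{lem:monotone}
The likelihood ratio $g(\bn)=\PP(\bN=\bn)/\PP(\bL=\bn)$ is nonincreasing in each coordinate of $\bn\in\mathbb{Z}_{\ge0}^{\T}$.
\end{lemma}

\begin{proof}
Suppose agent $a$ is available at time $t$. Then $a$ took no partner on arrival, and no arrival up to time $t$ chose $a$. Each arrival chooses the best available agent in a fixed ranking, and this choice survives the removal of an agent who was not chosen. By induction over arrivals, erasing $a$ from the history changes the set of agents available at time $t$ only by removing $a$.

Fix $i$ and $\bn$. Let $K$ be the number of type-$i$ agents present at time $t$, list them in random order, and let $\PP_k$ denote probability given $K=k$. By Fact~\ref{fact:present}, erasing the last listed agent turns a history with law $\PP_{k+1}$ into one with law $\PP_k$. Using symmetry and then the previous paragraph,
\begin{align*}
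 (n_i+1)\,\PP_{k+1}(\bN=\bn+\be_i)
 &=(k+1)\,\PP_{k+1}(\bN=\bn+\be_i\text{ and the last listed agent is available})\\
 &\le(k+1)\,\PP_k(\bN=\bn).
\end{align*}
Multiply by $\PP(K=k+1)$, use $(k+1)\PP(K=k+1)\le\rho_i\PP(K=k)$, and sum over $k\ge0$. This gives
\[
 (n_i+1)\,\PP(\bN=\bn+\be_i)\le\rho_i\,\PP(\bN=\bn).
\]
The same relation holds with equality for $\bL$, so $g(\bn+\be_i)\le g(\bn)$.
\end{proof}

Let $\alpha_i=\E[N_i]/\rho_i$. For large $t$, this is roughly the fraction of present type-$i$ agents that are available. Our key lemma says that type-$j$ arrivals find partners at least as good as they would get by proposing to type $i$ at rate $x_{ij}$ and succeeding with probability $\alpha_i$.

\begin{lemma}\label{lem:avail}
Let $\bx\ge0$ satisfy \eqref{eq:presence}. For every type $j$ and all weights $\bw\in\R_{\ge0}^{\T}$,
\[
 \lambda_j\,\E\Big[\max_{i:N_i>0}w_i\Big]\ \ge\ \sum_i x_{ij}\,\alpha_i w_i .
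\]
\end{lemma}

\begin{proof}
Number the types so that $\alpha_1w_1\ge\alpha_2w_2\ge\cdots$. Let
\[
 C_k=\{\bn:n_1=\dots=n_{k-1}=0<n_k\}
\]
be the set of states whose first nonzero coordinate is $k$.

We claim that the law of $\bL$ given $\bL\in C_k$ is stochastically dominated by the law of $\bL+\be_k$. The conditioning keeps the coordinates independent, sets the first $k-1$ to zero, and does not affect those after the $k$-th. For the $k$-th, view $L_k$ as the number of points of a unit-rate Poisson process on $[0,\rho_k]$. Given that the first point is at $\tau$, this number is one plus a Poisson variable of mean $\rho_k-\tau\le\rho_k$. This proves the claim.

Since $g$ is nonincreasing and $(n_k+1)\PP(\bL=\bn+\be_k)=\rho_k\PP(\bL=\bn)$, we get
\[
 \frac{\PP(\bN\in C_k)}{\PP(\bL\in C_k)}
 =\E[g(\bL)\mid\bL\in C_k]
 \ \ge\ \E[g(\bL+\be_k)]
 =\frac{\E[L_k\,g(\bL)]}{\rho_k}
 =\alpha_k .
\]
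Therefore
\[
 \E\Big[\max_{i:N_i>0}w_i\Big]
 \ \ge\ \sum_k w_k\,\PP(\bN\in C_k)
 \ \ge\ \sum_k \alpha_kw_k\,\PP(\bL\in C_k)
 =\E\Big[\max_{i:L_i>0}\alpha_iw_i\Big],
\]
where the equality uses the numbering of the types. Finally, let $S_y=\{i:\alpha_iw_i>y\}$. By \eqref{eq:presence},
\[
 \lambda_j\,\E\Big[\max_{i:L_i>0}\alpha_iw_i\Big]
 =\int_0^\infty\lambda_j\big(1-e^{-\rho(S_y)}\big)\,dy
 \ \ge\ \int_0^\infty\sum_{i\in S_y}x_{ij}\,dy
 =\sum_i x_{ij}\,\alpha_iw_i. \qedhere
\]
\end{proof}

For comparison, let $\gamma_S=(1-e^{-\rho(S)})/\rho(S)$. Taking $\bw$ to be the indicator of $S$ and $x_{ij}=\lambda_j\gamma_S\rho_iw_i$ gives the finite-time form of Lemma~3.3 of \citet{ANNS}.

\section{Linear Approach}\label{sec:linear}

We work with the value-based policies of \citet{AS} and \citet{ANNS}.

\begin{definition}
Given values $\bv\in\R^{\T}$, the \textbf{score} of an $(i,j)$ match is $r_{ij}-v_i-v_j$, and its \textbf{surplus} is $u_{ij}=(r_{ij}-v_i-v_j)^+$. A static priority policy is \textbf{consistent} with $\bv$ if the list of each type $j$ contains every type with positive score, contains no type with negative score, and is in nonincreasing order of score.
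\end{definition}

\subsection{Choosing the Values}

\begin{lemma}\label{lem:values}
For every feasible $\bx$, the system \eqref{eq:system} has a unique solution $\bv$. It satisfies
\begin{align}
 \sum_i\lambda_iv_i&=\half\sum_{i,j}r_{ij}x_{ij},\tag{\textsc{Half}}\label{eq:half}\\
 \sum_jx_{ij}u_{ij}&\ge\lambda_iv_i\qquad\forall i\in\T.\tag{\textsc{Cover}}\label{eq:cover}
\end{align}
\end{lemma}

\begin{proof}
Let $c_i=2\lambda_i-\sum_j(x_{ij}+x_{ji})$, so that $c_i\ge\lambda_i>0$ by \eqref{eq:supply}. Equation $i$ of \eqref{eq:system} rearranges to
\begin{equation}\label{eq:rearranged}
 c_iv_i=\sum_jx_{ij}(r_{ij}-v_i-v_j).
\end{equation}
Suppose the homogeneous system had a nonzero solution. Choose $i$ to maximize $|v_i|$, and choose the sign of $\bv$ so that $v_i>0$. Then $0<c_iv_i=-\sum_jx_{ij}(v_i+v_j)\le0$, a contradiction. So the square system \eqref{eq:system} has a unique solution.

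When we sum \eqref{eq:system} over $i$, the terms $x_{ij}v_j$ and $x_{ji}v_i$ cancel, leaving \eqref{eq:half}. If $v_i\le0$, then \eqref{eq:cover} is trivial. If $v_i>0$, then \eqref{eq:rearranged} gives $\sum_jx_{ij}u_{ij}\ge c_iv_i\ge\lambda_iv_i$.
\end{proof}

\subsection{Bounding the Reward}

\begin{proposition}\label{prop:reward}
Let $\bx$ be feasible and let $\bv\in\R^{\T}$ satisfy \eqref{eq:cover}. Under every policy consistent with $\bv$, for all $t>0$,
\[
 \E[R(t)]\ \ge\ t\sum_i\lambda_iv_i-\sum_i\rho_i|v_i| .
\]
\end{proposition}

\begin{proof}
Let $W(t)=R(t)+\sum_iv_iN_i(t)$ be the reward so far plus the value of the pool. A type-$i$ abandonment changes $W$ by $-v_i$. A type-$j$ arrival changes $W$ by $v_j$ if it waits, and by $r_{ij}-v_i=v_j+u_{ij}$ if it is matched to type $i$. By consistency, the change in both cases is $v_j+\max_{i:N_i>0}u_{ij}$, where $\bN$ is the state it finds. Fact~\ref{fact:rates} gives
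\[
 \E[W(t)]=t\sum_j\lambda_jv_j+\int_0^t\bigg(\sum_j\lambda_j\,\E\Big[\max_{i:N_i(s)>0}u_{ij}\Big]-\sum_i\mu_iv_i\,\E[N_i(s)]\bigg)ds .
\]
Fix $s>0$ and put $\alpha_i=\E[N_i(s)]/\rho_i\ge0$. Applying Lemma~\ref{lem:avail} for each $j$ with $w_i=u_{ij}$, and then \eqref{eq:cover},
\[
 \sum_j\lambda_j\,\E\Big[\max_{i:N_i(s)>0}u_{ij}\Big]
 \ \ge\ \sum_i\alpha_i\sum_jx_{ij}u_{ij}
 \ \ge\ \sum_i\alpha_i\lambda_iv_i
 =\sum_i\mu_iv_i\,\E[N_i(s)].
\]
So the integrand is nonnegative, and $\E[W(t)]\ge t\sum_i\lambda_iv_i$. The claim follows because $\E[N_i(t)]\le\rho_i$ by Fact~\ref{fact:present}.
\end{proof}

\begin{theorem}\label{thm:main}
For every instance, one can compute in polynomial time values $\bv$, and a static priority policy consistent with them, such that every policy $\pi$ consistent with $\bv$ satisfies
\[
 V(\pi)\ \ge\ \half\LP\ \ge\ \half\OMN .
\]
\end{theorem}

\begin{proof}
Compute an optimal $\bx$ by Proposition~\ref{prop:solve}, solve \eqref{eq:system} by Gaussian elimination, and sort the scores. By Lemma~\ref{lem:values} and Proposition~\ref{prop:reward}, $V(\pi)\ge\sum_i\lambda_iv_i=\half\LP$. Proposition~\ref{prop:relax} gives the second inequality.
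\end{proof}

\subsection{Discussion: Tightness and Nonnegative Values}

The second half of the Main Result is due to \citet{Kessel}; see also \citet[Theorem~2]{AS}. Appendix~\ref{app:tight} gives a direct proof.

\begin{proposition}\label{prop:tight}
For every $\delta>0$, there is an instance with $\OMN>0$ on which every online policy $\pi$, randomized or not, has $V(\pi)\le(\half+\delta)\OMN$.
\end{proposition}

The solution of \eqref{eq:system} may have negative entries, which does no harm above. Theorem~5.5 of \citet{ANNS} provides nonnegative values, and Appendix~\ref{app:nonneg} recovers this refinement as well.

\begin{proposition}\label{prop:nonneg}
Theorem~\ref{thm:main} holds with the additional requirement that $\bv\ge0$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

\noindent\textbf{Summary.}
The optimal guarantee follows from a weighted availability bound and one linear system. The argument converts \emph{any} feasible $\bx$ into a static priority policy that earns $\half\sum_{i,j}r_{ij}x_{ij}$ per unit time, up to a bounded total loss over every horizon. In particular, a feasible solution within a factor $1-\eps$ of the optimum gives the ratio $(1-\eps)/2$. Our policy may differ from those of \citet{ANNS}, and we have not revisited their results connecting the primal and dual constructions.

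\medskip
\noindent\textbf{Future directions.}
The only step of our algorithm that is not elementary is solving $\LP$, and a combinatorial algorithm for it would be welcome. It is also natural to ask whether Lemma~\ref{lem:avail}, applied with a tighter relaxation, can beat $\half$ against the optimal online policy.

\section*{Disclosure of AI Usage}
This paper, including its proofs, was produced by an AI system.

\appendix

\section{Further Related Work}\label{app:related}

\noindent\textbf{Dynamic matching with abandonment.}
When one side of the market cannot wait, \citet{PW} obtained the ratio $1-1/\sqrt e$, and \citet{Amani} improved it using a constraint for every set of waiting types. \citet{AS} and \citet{ANNS} use such constraints in the general model. \citet{HS} have constraints of the same form in online stochastic matching, and give a separation oracle for them. The erasure argument in Lemma~\ref{lem:monotone} is the ``independence of irrelevant alternatives'' of \citet{ANNS}. They combine it with the Mecke formula and then study the total count over a set of types. We keep the whole vector of counts, which is what yields Lemma~\ref{lem:avail}. The inequality $\E[g(\bL)\mid\bL\in C_k]\ge\E[g(\bL+\be_k)]$ in that lemma can also be derived from the correlation inequality of \citet{Harris}.

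\medskip
\noindent\textbf{Prophet inequalities and balanced prices.}
Splitting the reward into prices and surplus is standard for prophet inequalities \citep{KW,FGL}. \citet{FGL} price each item at half of its expected contribution to the optimum, and \eqref{eq:system} does the same for a particular split of the rewards. The closest precedent for \eqref{eq:cover} is \citet{GW}, who fix the prophet's matching probabilities and equate each vertex price with the surplus on the incident edges. \citet{Correa} use a similar fixed point for bundles. Those systems are nonlinear. Ours is linear because we allow negative values, drop the positive parts, and absorb unused supply into the coefficients $c_i$. \citet{Cohen} recently derived balanced prices from a linear program for a stationary market in which goods do not perish.

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

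Fix $\eps\in(0,1)$ and take three types, each with $\mu_i=1$. Let $\lambda_1=\lambda_3=\eps$ and $\lambda_2=1/\eps$. Let $r_{12}=1$ and $r_{13}=1/\eps$, and set all other rewards to zero.

Consider an online policy, and put $A=\int_0^t\E[N_1(s)]\,ds$. By Fact~\ref{fact:rates}, the expected number of type-$1$ abandonments in $[0,t]$ is $A$. So there are at most $\eps t-A$ matches of type $(1,2)$ in expectation. Each $(1,3)$ match uses a distinct type-$3$ agent that found a type-$1$ agent available on arrival, so there are at most $\eps A$ of these in expectation. Hence $\E[R(t)]\le(\eps t-A)+A$, and $V(\pi)\le\eps$.

For the benchmark, give each type-$1$ agent a window that runs from its arrival until its sojourn time ends or the next type-$1$ agent arrives. The windows are disjoint, and each has exponential length with rate $1+\eps$. Match the agent to a type-$3$ arrival in its window if there is one, and otherwise to a type-$2$ arrival in its window if there is one. A window contains a type-$3$ arrival with probability $p=\eps/(1+2\eps)$, and a type-$2$ arrival with probability $q=1/(1+\eps+\eps^2)$. Its expected reward is thus at least $p/\eps+q-p$. At most one window is unfinished at time $t$, so $\OMN\ge\eps(p/\eps+q-p)$. The factor in parentheses tends to $2$ as $\eps\to0$. \qed

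\subsection{Proof of Proposition~\ref{prop:nonneg}}\label{app:nonneg}

Let $\bx$ be optimal for $\LP$, and write \eqref{eq:system} as $\bv=\bB(\bv)$, where
\[
 B_i(\bv)=\frac{\sum_jx_{ij}(r_{ij}-v_j)}{2\lambda_i-\sum_jx_{ji}} .
\]
By \eqref{eq:supply}, the denominator is at least $\lambda_i+\sum_jx_{ij}$, so it is positive and at least $2\sum_jx_{ij}$. Hence $\bv\mapsto\bB(\bv)^+$ contracts the maximum norm by a factor of $\half$, and it has a fixed point $\bv\ge0$.

If $v_i>0$, then \eqref{eq:rearranged} holds for $i$ and gives \eqref{eq:cover}. If $v_i=0$, then \eqref{eq:cover} is trivial. Since $\bv\ge\bB(\bv)$, every equation of \eqref{eq:system} holds with ``$\ge$'', and summing gives $\sum_i\lambda_iv_i\ge\half\LP$. Proposition~\ref{prop:reward} now yields the guarantee.

To compute $\bv$ exactly, we round as in \citet[Proposition~5.4]{ANNS}. The vector $\bv$ solves a strictly diagonally dominant linear system whose $i$-th equation is either $v_i=B_i(\bv)$ or $v_i=0$. By Cramer's rule, its entries have numerators and denominators at most $2^b$, for a bound $b$ that is polynomial in the input size and independent of which equations occur. Starting from zero, $3b+2$ iterations of the contraction come within $2^{-2b-2}$ of $\bv$. Each $v_i$ is the only rational with denominator at most $2^b$ that is this close to its estimate, and continued fractions find it in polynomial time \citep[Section~5.1]{GLS}. \qed

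\end{document}
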